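# A combinatorial classification of the free arrangements between Shi and Catalan

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abe and Tran proved that a set Σ of positive roots is Shi-free if and only if it satisfies a rank two condition and its Weyl subarrangement is free. We remove the freeness hypothesis from this characterization. In every type, Shi-freeness is decided by counting pairs of roots, and the exponents are given by a height formula. In types A, B, C, D and E, Shi-freeness is equivalent to avoiding at most three kinds of explicit configurations. As a consequence we prove the conjecture of Abe and Tran that freeness of a Worpitzky-compatible set is detected in codimension four. No computer calculation is used.

## 1. Introduction

Let Φ be an irreducible crystallographic root system of rank ℓ in a Euclidean space $V$, with positive system $\Phi^+$ and Coxeter number $h$. Put $H_\alpha^n=\{x:(\alpha,x)=n\}$ and $\mathrm{Shi}^k=\{H_\alpha^n:\alpha\in\Phi^+,\ 1-k\le n\le k\}$. For $\Sigma\subseteq\Phi^+$ define

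$$\mathcal A_\Sigma=\{H^0_\alpha:\alpha\in\Sigma\},\quad \mathcal S^k_\Sigma=\mathrm{Shi}^k\cup\{H_\alpha^{-k}:\alpha\in\Sigma\},\quad \mathcal S^k_{-\Sigma}=\mathrm{Shi}^k\setminus\{H_\alpha^{k}:\alpha\in\Sigma\}.$$

The set Σ is *Shi-free* if the cone $\mathbf c\mathcal S^k_\Sigma$ is free for all $k\ge1$. Throughout we write
$$T=\Phi^+\setminus\Sigma .$$

A *root plane* is a 2-dimensional subspace spanned by roots. The set Σ is *2-locally simple* if, for every root plane $P$, the set $\Sigma\cap P$ is empty or contains a simple root of $\Phi^+\cap P$.

### 1.1. Previous results

Yoshinaga [Y1] proved that $\emptyset$ and $\Phi^+$ are Shi-free. Abe and Terao [ATe] extended this to all ideals of the root poset. The best general result is the following, whose simply-laced case is due to Yoshinaga.

**Theorem 1.1** (Abe–Tran [ATr, Theorems 1.7 and 1.8, Remark 1.9]). *Σ is Shi-free if and only if Σ is 2-locally simple and $\mathcal A_\Sigma$ is free. If $\Phi\ne G_2$, then Σ is 2-locally simple if and only if it is Worpitzky-compatible.*

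This leaves the problem of deciding whether $\mathcal A_\Sigma$ is free. In type A the answer is given by chordal graphs, and Shi-free sets correspond to suitably labelled interval graphs [ATr, Corollary 5.4]. In type B, freeness is characterized only for special classes of subarrangements [ER, STT, TT].

Slofstra [S] treated *coconvex* sets Σ, meaning that $a,b\in T$ and $a+b\in\Phi$ imply $a+b\in T$. Using computer checks, he showed that their freeness is detected in codimension at most four, and he enumerated the minimal non-free patterns. He also computed their exponents by Peterson translation, outside types C and F. In those two types, Peterson translation need not preserve freeness.

In simply-laced types, coconvex and Worpitzky-compatible sets coincide. In the other types the second class is larger. Abe and Tran conjectured that Slofstra's codimension four theorem holds for all compatible sets [ATr, Conjecture 5.3]. They also asked for a combinatorial description of the exponents [ATr, §5(A)].

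### 1.2. New results

In rank at most two, $\mathcal A_\Sigma$ is always free and Theorem 1.1 is already explicit. So let $\ell\ge3$.

Call a pair $\{a,b\}$ of linearly independent roots *basic* if it is a base of $\Phi\cap\operatorname{span}(a,b)$. Let $q(T)$ be the number of basic pairs contained in $T$.

For $\gamma\in\Phi^+$ with reflection $s_\gamma$, the *compression* $T^\gamma$ is obtained from $T$ as follows: every $b\in T$ with $(b,\gamma)<0$ and $s_\gamma b\notin T$ is replaced by $s_\gamma b$. This is a positive root of larger height. Repeated compression therefore leads to a set $T^*\subseteq\Phi^+$ fixed by all compressions. Choose any such outcome and put $\Sigma^*=\Phi^+\setminus T^*$.

The roots of a given length form a simply-laced root system. Let $\operatorname{ht}_0(\alpha)$ be the height of α in that system. Counting all roots as long when Φ is simply-laced, define for $\alpha\in\Sigma^*$

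$$\operatorname{wt}(\alpha)=\begin{cases}\operatorname{ht}_0(\alpha)&\alpha\text{ long},\\ \operatorname{ht}_0(\alpha)+\#\{\beta\in\Sigma^*\text{ long}:(\alpha,\beta)>0\}&\alpha\text{ short}.\end{cases}$$

**Theorem A.** *We have $q(T)\ge q(T^*)$, and Σ is Shi-free if and only if $q(T)=q(T^*)$. In that case the exponents $m_1,\dots,m_\ell$ of $\mathcal A_\Sigma$ are determined by*
$$\#\{i:m_i\ge r\}=\#\{\alpha\in\Sigma^*:\operatorname{wt}(\alpha)=r\}\qquad(r\ge1),\tag{1}$$
*and $\mathbf c\mathcal S^k_{\pm\Sigma}$ has exponents $(1,kh\pm m_1,\dots,kh\pm m_\ell)$.*

Outside $F_4$ we also give a criterion that does not involve compression. By Theorem 1.1, passing to coroots identifies the Shi-free sets of $C_\ell$ with those of $B_\ell$, so we state it for types A, B, D and E. Long roots have squared length 2.

In type $B_\ell$ put $I=\{0,\pm1,\dots,\pm\ell\}$, $e_0=0$ and $e_{-u}=-e_u$. Each root equals $e_u+e_v$ for a unique pair $\{u,v\}\subseteq I$ with $u\ne\pm v$.

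A *square* is a quadruple $(a,b;c,d)$ of roots, not necessarily positive, with $a+b=c+d$, of the following form.

- In types A, D, E: $(a,b)=0$ and $\{c,d\}\ne\{a,b\}$.
- In type B: $(a,b;c,d)=(e_u+e_x,\,e_v+e_y;\,e_v+e_x,\,e_u+e_y)$ with $u,v,x,y\in I$ distinct.

In types A, D, E, a *cube* is a set of eight roots $\frac12(\theta\pm\gamma_1\pm\gamma_2\pm\gamma_3)$, where $\theta,\gamma_1,\gamma_2,\gamma_3$ are mutually orthogonal roots. Its vertices $x$ and $\bar x=\theta-x$ are *opposite*. There are no cubes in type A.

**Theorem B.** *In types A, B, D and E, the set Σ is Shi-free if and only if the following conditions hold.*

- **(C)** *If $a,b\in T$ and $(a,b)<0$, then $a+b\in T$.*
- **(S)** *There is no square $(a,b;c,d)$ with $a,b\in T$ and $c,d\notin T$.*
- **(Q)** *(Types D and E only.) There is no cube $K$ such that $K\cap T$ or $K\setminus T$ is a pair of opposite vertices.*

In type A, (C) and (S) say that $T$ is a partial order with no induced $2+2$, that is, an interval order.

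**Theorem C** (the Abe–Tran conjecture). *Let Σ be a Worpitzky-compatible subset of any irreducible root system. Then $\mathcal A_\Sigma$ is free if and only if its localizations at all flats of codimension at most four are free. In types A, B and C, codimension three suffices.*

The main new cases are $B_\ell$, $C_\ell$ and $F_4$. For $F_4$ our criterion is Theorem A; we do not give a list of forbidden configurations. In simply-laced types compression is Peterson translation, and there Theorem C and formula (1) are due to Slofstra. In those types our contribution is the two explicit criteria and a computer-free proof.

Compression is the classical two-point symmetrization, or shifting, of extremal combinatorics. Unlike Peterson translation, it preserves root lengths. The idea of combining such a move with the Abe–Yoshinaga theorem comes from [S].

## 2. Preliminaries

Let $R$ be the ring of polynomial functions on $V$, and let $D(\mathcal A)$ be the module of logarithmic derivations of a central arrangement $\mathcal A$. Constant vector fields have degree 0. Put $b_2(\mathcal A)=\sum_X(|\mathcal A_X|-1)$, summed over the flats of codimension two. We use the following known facts.

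**(F1)** Localizations of free arrangements are free [OT, Theorem 4.37].

**(F2)** Suppose that $\mathcal A$ and $\mathcal B$ both contain $H$ and have the same Ziegler restriction to $H$, that is, the same restriction counted with multiplicities. If $\mathcal A$ is free, then $b_2(\mathcal B)\ge b_2(\mathcal A)$. If moreover equality holds, then $\mathcal B$ is free with the same exponents as $\mathcal A$. This combines [Z] with [AY, Theorem 5.1 and Corollary 5.2, arXiv numbering].

**(F3)** Let $H=\ker\alpha\notin\mathcal A$ and $\delta=|\mathcal A|-|\{H'\cap H:H'\in\mathcal A\}|$. There is a homogeneous polynomial $B\notin\alpha R$ of degree δ such that $\xi(\alpha)\in(\alpha,B)$ for all $\xi\in D(\mathcal A)$ (Terao; see [OT, p. 114]). Hence $D(\mathcal A)/D(\mathcal A\cup\{H\})$ embeds as a graded module in $(R/\alpha R)(-\delta)$.

**(F4)** The arrangement $\mathcal A_{\Phi^+}$ is free, and its exponents $n_i$ satisfy the Shapiro–Steinberg–Kostant–Macdonald formula
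$$\sum_{\alpha\in\Phi^+}t^{\operatorname{ht}\alpha-1}=\sum_{i}\frac{1-t^{n_i}}{1-t}.$$
Moreover $\operatorname{ht}\alpha-1=\sum_{P\ni\alpha}(\operatorname{ht}_P\alpha-1)$, where $P$ runs over root planes and $\operatorname{ht}_P$ is the height in $\Phi^+\cap P$. See [ABCHT, Corollary 1.2 and Theorem 4.1]. In a simply-laced system, this says that $\operatorname{ht}\alpha-1$ is the number of unordered pairs of positive roots with sum α.

In the rest of §2 and in §3, Φ may be any root system without a component of type $G_2$. Call Σ, or its complement $T$, *good* if Σ is 2-locally simple and $\mathcal A_\Sigma$ is free. For irreducible Φ, good means Shi-free, by Theorem 1.1.

If $U$ is a subspace spanned by roots, then $\mathcal A_{\Sigma\cap U}$ is a localization of $\mathcal A_\Sigma$ at a flat of codimension at most $\dim U$. So by (F1), if Σ is good, then $\Sigma\cap U$ is good in $\Phi\cap U$.

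Every root plane has type $A_1\times A_1$, $A_2$ or $B_2$. Hence, among linearly independent pairs of roots:

- obtuse pairs are basic;
- acute pairs are not basic;
- orthogonal pairs are basic unless they span a plane of type $B_2$.

In particular, in $B_\ell$ two roots with disjoint supports form a basic pair unless both are short.

A basic pair of positive roots is the simple system of its plane. Let $z(T)$ be the number of root planes $P$ with $\Phi^+\cap P\subseteq T$. Then
$$z(T)\le q(T),\quad\text{with equality if and only if }\Sigma\text{ is 2-locally simple.}\tag{2}$$

Let $N$ be the number of root planes, and $N(\alpha)$ the number of those containing α. The function $N(\alpha)$ is invariant under the Weyl group, and
$$b_2(\mathcal A_\Sigma)=\sum_P\max(|\Sigma\cap P|-1,0)=\sum_{\alpha\in\Sigma}N(\alpha)-N+z(T).\tag{3}$$

## 3. Compression and freeness

Fix $\gamma\in\Phi^+$. Write $s=s_\gamma$, $T'=T^\gamma$, $\Sigma'=\Phi^+\setminus T'$ and $\lambda(x)=(x,\gamma)$.

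Call a root $x\in\Phi$ *split* if $x\ne sx$ and exactly one of $x,sx$ lies in $T$. In that case, call both $x$ and $sx$ *kept* if the one in $T$ has $\lambda>0$, and *moved* otherwise. The following statements are immediate.

- **(P1)** $T'$ differs from $T$ exactly at the moved roots, and differs from $sT$ exactly at the kept roots.
- **(P2)** A split root $x$ lies in $T'$ if and only if $\lambda(x)>0$.
- **(P3)** If $x\in T'$ and $\lambda(x)\le0$, then $x,sx\in T$. If $x\notin T'$ and $\lambda(x)\ge0$, then $x,sx\notin T$.

A *γ-crossing* of $T$ is a pair $a,b\in T$, with $a$ kept and $b$ moved, such that $\{a,b\}$ is basic and $\{a,sb\}$ is not.

**Lemma 3.1.** *The difference $q(T)-q(T')$ equals the number of γ-crossings of $T$.*

*Proof.* Partition $T$ into its non-split, kept and moved elements $T_0,T_+,T_-$. Then $T'=T_0\sqcup T_+\sqcup sT_-$ and $sT_0=T_0$. So $T_0\cup T_-$ and $T_0\cup sT_-$ contain equally many basic pairs. It remains to compare $\{a,b\}$ with $\{a,sb\}$ for $a\in T_+$ and $b\in T_-$. We have
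$$(a,sb)=(a,b)-\frac{2\lambda(a)\lambda(b)}{(\gamma,\gamma)}>(a,b).$$
If $\{a,b\}$ is not basic, then $(a,b)\ge0$, because $a$ and $b$ are distinct positive roots. Then $(a,sb)>0$, so $\{a,sb\}$ is not basic either. ∎

**Proposition 3.2.** *$T$ is good if and only if $T'$ is good and $T$ has no γ-crossing. In that case $\mathcal A_\Sigma$ and $\mathcal A_{\Sigma'}$ have the same exponents.*

*Proof.* If no root is moved, then $T'=T$ and there is nothing to prove. So let $b\in T$ be moved.

Suppose $\gamma\in T$. Then γ is kept, the pair $\{\gamma,b\}$ is obtuse and the pair $\{\gamma,sb\}$ is acute. This is a crossing. Also, Σ is not 2-locally simple, since it contains $sb$ but neither γ nor $b$. So both sides of the equivalence fail.

Now suppose $\gamma\notin T$. Then $\gamma\in\Sigma\cap\Sigma'$, and $\Sigma'$ arises from Σ by replacing some roots $x$ by $sx$. The linear forms given by $x$ and $sx$ agree on $H^0_\gamma$. Hence $\mathcal A_\Sigma$ and $\mathcal A_{\Sigma'}$ have the same Ziegler restriction to $H^0_\gamma$. By (3),
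$$b_2(\mathcal A_\Sigma)-b_2(\mathcal A_{\Sigma'})=z(T)-z(T').$$

If $T$ is good, then (F2), (2) and Lemma 3.1 give
$$z(T)\le z(T')\le q(T')\le q(T)=z(T).$$
Equality holds throughout. So $\mathcal A_{\Sigma'}$ is free with the same exponents, $\Sigma'$ is 2-locally simple, and there is no crossing.

Conversely, if $T'$ is good and there is no crossing, then
$$z(T')\le z(T)\le q(T)=q(T')=z(T').$$
So $T$ is good, by (F2) and (2). ∎

## 4. Fully compressed sets and the proof of Theorem A

From now on Φ is again irreducible of rank at least 3.

Let $\preceq$ be the partial order on $\Phi^+$ generated by $b\prec s_\gamma b$ for $\gamma\in\Phi^+$ with $(b,\gamma)<0$. Then $T$ is fixed by all compressions exactly when Σ is a down-set for $\preceq$. Roots of different lengths are incomparable, so a down-set need not be an ideal of the usual root poset.

In a plane of type $A_2$, both simple roots lie below the third positive root. In a plane of type $B_2$, the positive roots in angular order are $a,c',a',c$, where $a,c$ are simple, $a\prec a'$ and $c\prec c'$. In particular, every down-set is 2-locally simple.

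Let Σ be a down-set. Call α *addable* if it is minimal in $\Phi^+\setminus\Sigma$. The number δ of (F3) for adding $H_\alpha^0$ to $\mathcal A_\Sigma$ is
$$\delta(\Sigma,\alpha)=\sum_{P\ni\alpha}\max(|\Sigma\cap P|-1,0).\tag{4}$$

**Lemma 4.1.** *Let α be addable. A plane $P\ni\alpha$ contributes to (4) as follows:*

- *type $A_1\times A_1$: zero;*
- *type $A_2$: one if α is its highest root, and zero otherwise;*
- *type $B_2$: the number of $\eta\in\Sigma\cap P$ with $|\eta|\ne|\alpha|$ and $(\eta,\alpha)>0$.*

*Consequently*
$$\delta(\Sigma,\alpha)=\operatorname{ht}_0(\alpha)-1+\#\{\eta\in\Sigma:|\eta|\ne|\alpha|,\ (\eta,\alpha)>0\}.\tag{5}$$

*Proof.* The first case is clear. In type $A_2$, if α is highest, then both simple roots lie in Σ. Otherwise neither α nor the highest root does.

In type $B_2$ we may assume $\alpha\in\{a,a'\}$ by symmetry. If $\alpha=a$, then $\Sigma\cap P$ is $\emptyset$, $\{c\}$ or $\{c,c'\}$, and among $c,c'$ only $c'$ is acute to $a$. If $\alpha=a'$, then $a\in\Sigma$, and both $c$ and $c'$ are acute to $a'$. This gives the stated contributions.

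Finally, by (F4) applied to the roots of length $|\alpha|$, the planes of type $A_2$ contribute $\operatorname{ht}_0(\alpha)-1$ in total. ∎

The reduction to rank three in the next proof is modelled on the proof of [ABCHT, Theorem 4.1].

**Lemma 4.2.** *If $\alpha\ne\beta$ are both addable, then as multisets*
$$\{\delta(\Sigma,\alpha),\ \delta(\Sigma\cup\{\alpha\},\beta)\}=\{\delta(\Sigma,\beta),\ \delta(\Sigma\cup\{\beta\},\alpha)\}.$$

*Proof.* Let $P=\operatorname{span}(\alpha,\beta)$. If $\Sigma\cap P=\emptyset$, then adding one of the two roots does not change δ for the other, and we are done. Otherwise adding one raises δ for the other by 1. So it suffices to prove $\delta(\Sigma,\alpha)=\delta(\Sigma,\beta)$.

The roots α and β are incomparable. They are not the two simple roots of $P$, since $\Sigma\cap P\neq\emptyset$. Hence $P$ has type $B_2$, and α and β form an angle of $45^\circ$.

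The plane $P$ contributes equally to both sums (4). Every other root plane through α or β spans a 3-dimensional space $U$ together with $P$. We compare the contributions inside each such $U$. If $\Phi\cap U$ has type $B_2\times A_1$, they vanish.

Otherwise $\Phi\cap U$ has type $B_3$ or $C_3$. Passing to coroots affects neither $\preceq$ nor (4), so assume type $B_3$. After possibly exchanging α and β, choose coordinates with $\alpha=e_1+e_2$ and $\beta=e_1$. The positive system need not be the standard one.

The only irreducible plane in $U$ through β, other than $P$, is $\operatorname{span}(e_1,e_3)$. By Lemma 4.1 it contributes the number of signs ε with $e_1+\varepsilon e_3\in\Sigma$.

The irreducible planes in $U$ through α, other than $P$, have type $A_2$. They correspond to the two decompositions
$$\alpha=(e_1+\varepsilon e_3)+(e_2-\varepsilon e_3).$$
Such a plane contributes 1 exactly when both summands are positive.

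If both summands are positive, then $e_1+\varepsilon e_3\prec\alpha$, so $e_1+\varepsilon e_3\in\Sigma$. Conversely, suppose $e_1+\varepsilon e_3\in\Sigma$. If $e_2-\varepsilon e_3$ were negative, reflection in its negative would give $\alpha\prec e_1+\varepsilon e_3$, contradicting $\alpha\notin\Sigma$. So both summands are positive. The two contributions therefore agree. ∎

**Proposition 4.3.** *Every down-set $\Sigma^*$ is good, and the exponents of $\mathcal A_{\Sigma^*}$ are given by (1).*

*Proof.* Let $\alpha_1,\dots,\alpha_M$ be a linear extension of $(\Phi^+,\preceq)$. Put $\Sigma_j=\{\alpha_1,\dots,\alpha_j\}$ and $\delta_j=\delta(\Sigma_{j-1},\alpha_j)$. Any two linear extensions are connected by exchanges of adjacent incomparable elements. By Lemma 4.2, the polynomial $\sum_jt^{\delta_j}$ is therefore independent of the extension.

To compute it, order the roots by height. Then each plane $P\ni\alpha_j$ contributes $\operatorname{ht}_P\alpha_j-1$ to (4). By (F4) we get $\delta_j=\operatorname{ht}\alpha_j-1$. Hence, for every linear extension,
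$$\sum_{j=1}^Mt^{\delta_j}=\sum_{i=1}^\ell\frac{1-t^{n_i}}{1-t}.\tag{6}$$

Now take any linear extension and let $D_j=D(\mathcal A_{\Sigma_j})$. By (F3) there are embeddings
$$D_{j-1}/D_j\hookrightarrow(R/\alpha_jR)(-\delta_j).$$
The Hilbert series of the left sides add up to that of $D_0/D_M$, which is $\sum_i(1-t^{n_i})/(1-t)^\ell$. Those of the right sides add up to $\sum_jt^{\delta_j}/(1-t)^{\ell-1}$. These sums are equal by (6), so every embedding is an isomorphism.

Thus $D_0/D_j$ is an iterated extension of modules of projective dimension one, and has projective dimension at most one. Since $D_0$ is free, the graded module $D_j$ is projective, hence free. Comparing Hilbert series, its exponents $m_i$ satisfy
$$\sum_i\frac{1-t^{m_i}}{1-t}=\sum_{r\le j}t^{\delta_r}.$$

Choose the extension to list first the long roots of $\Sigma^*$, then its short roots, and then all remaining roots. By (5), $\delta_r=\operatorname{wt}(\alpha_r)-1$ for $r\le|\Sigma^*|$. This proves (1). ∎

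**Proof of Theorem A.** By Lemma 3.1, $q$ weakly decreases along the sequence of compressions from $T$ to $T^*$. It stays constant exactly when no step has a crossing. The set $T^*$ is good by Proposition 4.3. So by Proposition 3.2, $T$ is good if and only if $q(T)=q(T^*)$, and then $\mathcal A_\Sigma$ has the exponents (1).

The last assertion follows from [ATe, Theorem 1.6]. That theorem states that $\mathbf c\mathcal S^k_\Sigma$ is free with exponents $(1,kh+m_1,\dots,kh+m_\ell)$ if and only if $\mathbf c\mathcal S^k_{-\Sigma}$ is free with exponents $(1,kh-m_1,\dots,kh-m_\ell)$, and that the $m_i$ are then the exponents of $\mathcal A_\Sigma$. ∎

## 5. Proof of Theorem B

Let Φ have type A, B, D or E. Call $T$ *admissible* if it satisfies the conditions of Theorem B. These conditions make sense for any subset of Φ and are invariant under the Weyl group.

We record some elementary facts about the configurations.

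- A square remains a square if we exchange $a$ with $b$, or $c$ with $d$, or the two *diagonals* $\{a,b\}$ and $\{c,d\}$.
- In a simply-laced square, $(c,a+b)=(d,a+b)=2$. So each diagonal is an orthogonal pair, and roots on different diagonals have inner product 1.
- In every square $(a,b)\le0$. If $a+b$ is a root, then $(a,b)<0$, because at most one of $a,b$ is short.
- Two vertices of a cube that differ in $j$ signs have inner product $2-j$. Every vertex has inner product 1 with θ.

### 5.1. Necessity

**Lemma 5.1.** *Suppose that $T$ violates (C), (S) or (Q), and let $U$ be the span of the violating configuration. Then $T\cap U$ is not good in $\Phi\cap U$. Here $\dim U\le3$ for (C) and (S), and $\dim U=4$ for (Q).*

*Proof.* All arguments take place in $\Phi\cap U$.

(C) An obtuse pair is basic, so a violation contradicts 2-local simplicity.

(S) It suffices to show that $\{a,b\}$ is basic, that $\{a,d\}$ is not, and that some reflection sends $a\mapsto c$ and $b\mapsto d$ and has $a,b$ on opposite sides of its mirror. Then $a$ and $b$, in some order, form a crossing, and Proposition 3.2 applies.

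In the simply-laced case use the reflection in the root $a-c$. The pair $\{a,b\}$ is orthogonal and the pair $\{a,d\}$ is acute.

In type B we may assume $u,v\ne0$, by symmetry. Use the reflection along $e_u-e_v=a-c$, which exchanges $e_u,e_v$ and fixes $e_x,e_y$. Since $a,b\in T$, we have $b\ne-a$. Either $a,b$ are obtuse, or they have disjoint supports and are not both short. So $\{a,b\}$ is basic. The pair $\{a,d\}=\{e_u+e_x,e_u+e_y\}$ is acute unless $y=-x$, in which case it is orthogonal in a plane of type $B_2$. So it is not basic.

(Q) Suppose $T\cap U$ is good, and compress it along the positive root $\gamma\in\{\pm\gamma_1\}$. The result $T'$ is good by Proposition 3.2. The reflection $s_\gamma$ exchanges the faces $K^\pm=\{x\in K:(x,\gamma)=\pm1\}$, which are squares. If $K\cap T$ is an opposite pair, then $K^+\cap T'$ is a diagonal of $K^+$. If $K\setminus T$ is an opposite pair, then $K^-\setminus T'$ is a diagonal of $K^-$. In both cases $T'$ violates (S), which we have just shown to be impossible. ∎

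### 5.2. Sufficiency

Let $T\subseteq\Phi^+$ be admissible. Fix $\gamma\in\Phi^+$ and use the notation of §3.

**Lemma 5.2.** *Suppose that both kept and moved roots exist.*

1. *The root γ is long, and $\pm\gamma$ lie in neither $T$ nor $T'$. Thus $sx=x-\lambda(x)\gamma$, we have $|\lambda(x)|\le1$ for all roots $x\ne\pm\gamma$, and split roots have $\lambda=\pm1$.*
2. *In types A, D, E, let $x$ be kept and $y$ moved. Then $(x,y)=0$ if $\lambda(x)=\lambda(y)$, and $(x,y)=-1$ otherwise.*
3. *In type B we can write $\gamma=e_i-e_j$ with $i,j\in I$ so that the following holds, where $J=I\setminus\{\pm i,\pm j\}$. Every kept root is $e_u+e_w$ with $u\in\{i,j\}$ and $w\in J$. Every moved root is $e_u+e_w$ with $u\in\{-i,-j\}$ and $w\in J$.*
4. *$T$ has no γ-crossing.*

*Proof.* Let $a\in T$ be any kept root and $b\in T$ any moved root. Then $b\ne-a$ and $b\ne sa$. By (S), the quadruple $(a,b;sa,sb)$ is not a square.

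(1) If $\gamma=e_i$ were short, then $a=e_i+e_x$ and $b=e_{-i}+e_y$ with $x\ne y$, and the quadruple would be a square. So γ is long. If $\gamma\in T$, then (C) gives $sb=b+\gamma\in T$, which is false. The remaining assertions follow.

(2) We have $(a,sb)=(a,b)+1$. Since $a\ne-b$ and $a\neq sb$, it follows that $(a,b)\in\{-1,0\}$. The value 0 would make the quadruple a square. So $(a,b)=-1$ and $(a,sb)=0$. Applying $s$ gives the remaining cases.

(3) Write $\gamma=e_i-e_j$. Apart from $\pm\gamma$, the roots not fixed by $s$ form the two stated families. If $a$ and $b$ were in the same family, the quadruple would be a square. So all kept roots lie in one family and all moved roots in the other. Since also $\gamma=e_{-j}-e_{-i}$, we may name the families as stated.

(4) In types A, D, E, the pair $\{a,sb\}$ is orthogonal, hence basic. In type B we have $a=e_i+e_x$, $b=e_{-i}+e_y$ and $sb=e_{-j}+e_y$, with $x,y\in J$ and $y\ne-x$. If $y=x$, then $\{a,b\}$ is orthogonal in a plane of type $B_2$, so it is not basic. Otherwise $a$ and $sb$ have disjoint supports and are not both short, so $\{a,sb\}$ is basic. ∎

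**Lemma 5.3.** *The set $T'$ is admissible.*

*Proof.* Suppose a configuration violates one of the conditions for $T'$. Both $T$ and $sT$ are admissible. So by (P1), **the configuration contains both a kept root and a moved root**. In particular Lemma 5.2 applies. By (P2), a split root has $\lambda=1$ if it lies in $T'$, and $\lambda=-1$ otherwise.

**Condition (C).** Let $a,b\in T'$ be obtuse, with $c=a+b\notin T'$. If $c$ and $a$ are both split, then $\lambda(b)=-2$. This gives $b=-\gamma\notin T'$, a contradiction. The same holds for $c$ and $b$. So we may assume that $a$ is kept and $b$ is moved. Then $\lambda(c)=2$, so $c=\gamma$. Now $T$ contains both $a$ and $sb=-a$, which is impossible.

**Condition (S).** Let $(a,b;c,d)$ be a square with $a,b\in T'$ and $c,d\notin T'$.

*Case 1: the square contains γ or $-\gamma$.* These roots are not in $T'$, so we may assume $d=\pm\gamma$. This root is not split. Up to symmetry there are two possibilities.

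- The root $a$ is kept and $b$ is moved. Then $\lambda(c)+\lambda(d)=2$, so $d=\gamma$ and $\lambda(c)=0$. We have $a,sb\in T$ and $(a,sb)=(a,b)-1<0$. But $a+sb=c\notin T$ by (P3). This violates (C) for $T$.
- One of $a,c$ is kept and the other is moved. Then $\lambda(b)=\lambda(d)-2$, so $d=\gamma$, $\lambda(b)=0$ and $b\in T$. Now $a+b=sc$ and $sa+b=c$ are roots, so $(sa,b)=(a,b)<0$. If $a$ is kept, then $a\in T$ and $sc\notin T$. If $a$ is moved, then $sa\in T$ and $c\notin T$. Either way (C) fails for $T$.

*Case 2: type B, and the square avoids $\pm\gamma$.* Let τ be the permutation of $I$ that exchanges $-i$ and $-j$ and fixes all other elements. For every root $e_u+e_v\ne\pm\gamma$, the vector $e_{\tau u}+e_{\tau v}$ is a root. It equals $s(e_u+e_v)$ on the second family of Lemma 5.2(3), and it equals $e_u+e_v$ otherwise. So (P1) gives
$$e_u+e_v\in T'\iff e_{\tau u}+e_{\tau v}\in T.$$
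Applying τ to the four indices of the square yields a violation of (S) for $T$.

*Case 3: type A, D or E, and the square avoids $\pm\gamma$.* Let $x$ be a kept root and $y$ a moved root of the square. By Lemma 5.2(2), they form a diagonal and $\lambda(x)=\lambda(y)=:\varepsilon$. Since $|\lambda|\le1$ on the square and $a+b=c+d$, all four roots have $\lambda=\varepsilon$.

The square and its image under $s$ therefore form a cube $K$, with
$$\theta=a+sb,\qquad\gamma_1=a-c,\qquad\gamma_2=a-d,\qquad\gamma_3=\gamma.$$
In this cube $x$ and $sy$ are opposite. By (P3), $K\cap T=\{x,sy\}$ if $\varepsilon=1$, and $K\setminus T=\{x,sy\}$ if $\varepsilon=-1$. This violates (Q) for $T$.

**Condition (Q).** Suppose that $K\cap T'$ or $K\setminus T'$ equals $\{a,\bar a\}$. In either case, any two opposite vertices are both in $T'$ or both outside it, and $T'$ contains some opposite pair. Since (C) holds for $T'$, we get $\theta\in T'$. Hence $|\lambda(\theta)|\le1$.

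Let $x\in K$ be kept and $y\in K$ moved. If $\lambda(x)\ne\lambda(y)$, then $x$ and $y$ are opposite by Lemma 5.2(2), while exactly one of them lies in $T'$. This is impossible. So $\lambda(x)=\lambda(y)=:\varepsilon$ and $(x,y)=0$.

Thus $x$ and $y$ are both in $T'$ or both outside it, and they are not opposite. So neither belongs to $\{a,\bar a\}$. They form a diagonal of a face of $K$, and this face contains exactly one of $a,\bar a$, say $a$. Let $f$ be its fourth vertex. Then $a+f=x+y$, so $\lambda(a)+\lambda(f)=2\varepsilon$.

*Case 1: $\lambda(a)=\lambda(f)=\varepsilon$.* The root $f$ has inner product 1 with both $x$ and $y$, so it is not split, by Lemma 5.2(2). The roots $\bar x$ and $\bar y$ are not split either, since otherwise (P2) would give $\lambda(\theta)=2\varepsilon$. Now use (P1).

- If $\bar a$ is not moved, then $T$ meets the square $(y,\bar a;f,\bar x)$ in exactly one diagonal.
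- If $\bar a$ is moved, then $sT$ meets the square $(x,\bar a;f,\bar y)$ in exactly one diagonal.

Both possibilities contradict (S).

*Case 2: one of $a,f$ equals $\varepsilon\gamma$.* Recall that $\pm\gamma\notin T'$.

If $\varepsilon=-1$, then $K\cap T'=\{a,\bar a\}$, so $f=-\gamma$ and $\lambda(\theta)=-1$. By (P3) we have $\theta,s\theta\in T$, hence $s\theta\in T'$. But $s\theta=\theta+\gamma=\bar f\notin T'$.

If $\varepsilon=1$, then $K\setminus T'=\{a,\bar a\}$, so $a=\gamma$ and $\lambda(\theta)=1$. Then $\lambda(\bar x)=\lambda(\bar y)=0$, so $\bar x,\bar y\in T$. Also $x,sy\in T$. Condition (C) gives $\theta=x+\bar x\in T$ and $s\theta=sy+\bar y\in T$. Hence $s\theta\in T'$. But $s\theta=\theta-\gamma=\bar a\notin T'$. ∎

**Proof of Theorem B.** Goodness passes to the subsystems $\Phi\cap U$, so a good set is admissible by Lemma 5.1.

Conversely, let $T$ be admissible. By Lemma 5.3, every set in a sequence of compressions from $T$ to $T^*$ is admissible. By Lemma 5.2(4), no step has a crossing. Hence $q(T)=q(T^*)$ by Lemma 3.1, and Σ is Shi-free by Theorem A. ∎

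## 6. Proof of Theorem C

Necessity is (F1). There is nothing to prove in rank at most two or in type $F_4$. Passing to coroots in type C, we may assume that Φ has type A, B, D or E. By Theorem 1.1, Σ is 2-locally simple.

Put $r=3$ in types A and B, and $r=4$ in types D and E. Assume that all localizations of $\mathcal A_\Sigma$ in codimension at most $r$ are free. Then $\Sigma\cap U$ is good in $\Phi\cap U$ for every subspace $U$ of dimension at most $r$ spanned by roots. By Lemma 5.1, $T$ is admissible. By Theorem B, Σ is Shi-free, and so $\mathcal A_\Sigma$ is free by Theorem 1.1. ∎

## 7. Two examples in type $F_4$

Take as positive roots $e_i$, $e_i\pm e_j$ for $i<j$, and $\frac12(1,\pm1,\pm1,\pm1)$.

**A Shi-free set.** Let Σ consist of the twelve long positive roots and the two short simple roots. It is a down-set for $\preceq$, so it is Shi-free. It is not coconvex, because $e_1,e_2\in T$ and $e_1+e_2\in\Sigma$.

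The long roots have the heights of $D_4$, namely $1,1,1,1,2,2,2,3,3,3,4,5$. Each short simple root has weight $1+3=4$. By (1), $\mathcal A_\Sigma$ has exponents $(1,4,4,5)$. Hence $\mathbf c\mathcal S^k_\Sigma$ has exponents $(1,12k+1,12k+4,12k+4,12k+5)$.

**A compatible set that is not Shi-free.** Let $T=\{e_1,e_2,e_1+e_2,e_1-e_2\}$. Then $q(T)=z(T)=1$, so Σ is compatible. Compressing along $e_2-e_3$ and then along $\frac12(1,-1,-1,1)$ gives
$$\{e_1,\ \tfrac12(1,1,-1,1),\ e_1+e_2,\ e_1-e_3\}.$$
These roots are pairwise acute. Hence $q(T^*)=0<q(T)$, and Σ is not Shi-free.
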